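# The order of the unitary subgroup in characteristic 2

Claude

*Autonomous unpublished manuscript*

Let $K$ be a field of characteristic $2$, $G$ a finite group, and $V_*(KG)$ the group of unitary units of the group algebra $KG$. Write $G_0$ for the subgroup generated by the squares and the involutions of $G$. Our first theorem gives the order of $V_*(KG)$ when $K$ is finite and $G$ is a $2$-group: it is $|G:G_0|$ times an explicit power of $|K|$.

For arbitrary $G$ and algebraically closed $K$, our second theorem determines the algebraic group $V_*(KG)$ modulo its unipotent radical. There are $2^w|G:G_0|$ components, where $w$ counts the weakly real conjugacy classes of elements of odd order. From this we obtain the order of $V_*(KG)$ for every finite $G$ and every finite $K$ of characteristic $2$.

## 1. Introduction

Throughout, $K$ is a field of characteristic $2$ and $G$ is a finite group. We write $\varepsilon$ for the augmentation of $KG$, $V(KG)$ for the group of units of augmentation $1$, and $x\mapsto x^*$ for the linear map which inverts each element of $G$. Call $xx^*$ the *norm* of $x$. The elements of norm $1$ are the *unitary units*; they form a subgroup $V_*(KG)$ of $V(KG)$. Bovdi and Kovács [4] decided when this subgroup is normal by turning that question into one about the set of all norms. We use the same set to attack a different problem, that of finding the order of $V_*(KG)$.

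For a $p$-group in odd characteristic $p$, the corresponding problem is solved by the Cayley transform. In characteristic $2$ it has been treated one family of groups at a time. Put
$$m(G)=\tfrac12\bigl(|G|+|\{g\in G\mid g^2=1\}|\bigr)-1 .$$
Balogh [2] proved that if $K$ is finite and $G$ is a $2$-group then $|V_*(KG)|=\Theta\,|K|^{m(G)}$ for some integer $\Theta$, and recorded as open the question whether $\Theta$ depends on $K$. The value of $\Theta$ was found for abelian groups by A. A. Bovdi and Szakács [3], and for dihedral, generalized quaternion and certain extraspecial groups by V. Bovdi and Rosa [5]. Balogh [1] dealt with the groups of order $16$, and Wang and Liu [14] with some groups whose commutator subgroup has order $2$.

Let $G_0$ be the subgroup generated by the squares and the involutions of $G$. It is normal, and $G/G_0$ is an elementary abelian $2$-group.

**Theorem 1.1.** *If $K$ is finite and $G$ is a $2$-group, then*
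$$|V_*(KG)|=|G:G_0|\,|K|^{m(G)} .$$

So $\Theta$ never depends on $K$. It is $1$, $2$ or $4$ when $G$ is dihedral, semidihedral or generalized quaternion, respectively. The proof is in Section 2.

When $G$ is not a $2$-group, its simple modules come into play. Let $k$ be an algebraically closed field of characteristic $2$. By Fong's Lemma [6], a nontrivial self-dual simple $kG$-module $S$ carries a nondegenerate invariant alternating form $B_S$, unique up to a scalar. Call such an $S$ *weak* if $B_S(tv,v)=0$ for all $v\in S$ and all involutions $t\in G$, and *strong* otherwise. Call it *quadratic* if $B_S$ is the polarization of an invariant quadratic form. That form is then unique, as $S$ has no nonzero invariant linear form, and we write $\mathrm O(S)$ for its isometry group. For each nontrivial simple module $S$, put
$$L_S=\begin{cases}\mathrm{GL}(S)&\text{if $S$ is not self-dual,}\\ \mathrm{Sp}(S)&\text{if $S$ is strong,}\\ \mathrm O(S)&\text{if $S$ is weak and quadratic,}\\ \mathrm{Sp}(S)\times C_2&\text{if $S$ is weak and not quadratic.}\end{cases}$$
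An element of $G$ is *weakly real* if it is conjugate to its inverse but is not inverted by any $t$ with $t^2=1$. Let $w(G)$ be the number of conjugacy classes of weakly real elements of odd order.

**Theorem 1.2.** *The algebraic group $V_*(kG)$ has dimension $m(G)$. There is a surjective homomorphism of algebraic groups*
$$V_*(kG)\longrightarrow G/G_0\times\prod_S L_S$$
*with connected unipotent kernel, where $S$ ranges over the nontrivial simple modules, taken up to isomorphism and duality. The group of components of $V_*(kG)$ is elementary abelian of order $2^{w(G)}|G:G_0|$.*

In particular, $V_*(kG)$ is connected if and only if $G=G_0$ and $w(G)=0$.

The closest earlier work is that of Serre [10], who studied this algebraic group in connection with self-dual normal bases. He showed that its group of components is an elementary abelian $2$-group and that its identity component meets $G$ in $G_0$. We claim no novelty for these facts, for the dimension, or for the homomorphism onto $G/G_0$. To our knowledge, the number of components and the list of the $L_S$ have not been determined before.

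Now let $K$ be finite and $k$ its algebraic closure. For a simple $kG$-module $S$, let $K_S$ be the field generated over $K$ by the traces of the elements of $G$ on $S$. It is well known that $S$ can be written over $K_S$. By *conjugate* modules we mean Galois conjugates over $K$.

**Theorem 1.3.** *If $K$ is finite and $G$ is any finite group, then*
$$|V_*(KG)|=|G:G_0|\,|K|^{m(G)}\prod_S\mu_S ,$$
*where $S$ ranges over the nontrivial simple $kG$-modules, taken up to conjugacy and duality. With $f=\dim S$ and $\kappa=|K_S|$, the factor $\mu_S$ is*

(i) $\prod_{j=1}^{f}(1-\kappa^{-j})$ *if the dual of $S$ is not conjugate to $S$;*

(ii) $\prod_{j=1}^{f}\bigl(1-(-\sqrt\kappa\,)^{-j}\bigr)$ *if the dual of $S$ is conjugate but not isomorphic to $S$;*

(iii) $\prod_{j=1}^{f/2}(1-\kappa^{-2j})$ *if $S$ is strong;*

(iv) $2\prod_{j=1}^{f/2}(1-\kappa^{-2j})$ *if $S$ is weak and not quadratic;*

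(v) $2(1-\eta\kappa^{-f/2})\prod_{j=1}^{f/2-1}(1-\kappa^{-2j})$ *if $S$ is weak and quadratic, where $\eta=1$ if the invariant quadratic form has Witt index $f/2$ over $K_S$, and $\eta=-1$ otherwise.*

For example, let $G=\mathrm{SL}_2(5)$, so $G=G_0$ and $m(G)=60$. The only involution is central, so the three nontrivial simple modules are weak, and $V_*(kG)$ has eight components. Over $\mathbb F_2$, the two modules of dimension $2$ are conjugate and fall under (iv), while that of dimension $4$ falls under (v) with $\eta=-1$. Hence $|V_*(\mathbb F_2G)|=2^{60}(15/8)^2$.

Theorem 1.2 is proved in Sections 3 and 4, and Theorem 1.3 in Section 5. Theorem 1.1 is a special case of Theorem 1.3, but it has a much shorter proof. That proof rests on a description of the norms which holds over any field of characteristic $2$, and we state it here. Identify $G/G_0$ with $\mathbb F_2^n$, and extend the natural map on $G$ to a linear map $\alpha\colon KG\to K^n$. Vectors are squared coordinatewise.

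**Lemma 1.4.** *If $G$ is a $2$-group, the norms of the elements of $V(KG)$ are precisely the elements $1+a+a^*$ with $a\in KG$ and $\alpha(a)\in\{u+u^2\mid u\in K^n\}$.*

## 2. Norms

In this section we prove Lemma 1.4 and Theorem 1.1. To begin with, $G$ is any finite group. Put $A=KG$, and let $I$ be the augmentation ideal and $J$ the radical of $A$. Let $\Sigma=\{a\in A\mid a^*=a\}$. This space is spanned by the $g+g^{-1}$ and the $t$ with $t^2=1$, so $\dim\Sigma=m(G)+1$. Congruences will be modulo $\Sigma$. Thus $a\equiv b$ if and only if $a+a^*=b+b^*$. We use without comment that $a\equiv a^*$ and $x\Sigma x^*\subseteq\Sigma$.

Fix a linear order on $G$, and for $x=\sum x_gg$ put
$$q(x)=\sum_{g<h}x_gx_h\,gh^{-1}.$$
Then
$$xx^*=\varepsilon(x)^2+q(x)+q(x)^*.\tag{1}$$
So $x$ is unitary if and only if $\varepsilon(x)=1$ and $q(x)\in\Sigma$. (Working with $a$ in place of $a+a^*$ is the familiar device of quadratic refinement; see Wall [13].) Set
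$$Y=\{y\in J\mid q(y)\in\Sigma+J\}.$$

**Lemma 2.1.** *For $x,y\in A$ and $i\ge1$, we have*

(i) $q(x+y)\equiv q(x)+q(y)+xy^*$;

(ii) $q(xy)\equiv\varepsilon(y)^2q(x)+xq(y)x^*$;

(iii) $q(J^iI)\subseteq\Sigma+J^{2i}$ *and* $q(J^iY)\subseteq\Sigma+J^{2i+1}$.

*Proof.* For (i) and (ii), expand the norms of $x+y$ and $xy$ by means of (1). For (iii), let $y=\sum_jb_jc_j$ with $b_j\in J^i$ and $c_j\in I$. By (i) and (ii),
$$q(y)\equiv\sum_jb_jq(c_j)b_j^*+\sum_{j<l}b_jc_jc_l^*b_l^* .$$
The right-hand side lies in $J^{2i}$. If all the $c_j$ are in $Y$, it lies in $\Sigma+J^{2i+1}$. ∎

**Lemma 2.2.** *The kernel of $\alpha$ is $\Sigma+I^2$, and*
$$\alpha(xy)=\alpha(x)\varepsilon(y)+\varepsilon(x)\alpha(y),\qquad\alpha(q(x))=\varepsilon(x)\alpha(x)+\alpha(x)^2 .$$
*In particular, $\alpha$ restricts to a homomorphism of $V_*(KG)$ onto $G/G_0$.*

*Proof.* The first formula is bilinear and holds for group elements. It shows that $\alpha(I^2)=0$, and plainly $\alpha(\Sigma)=0$. Conversely, $g\mapsto1+g$ defines a homomorphism from $G$ to the additive group $A/(\Sigma+I^2)$ which kills squares and involutions. As $1\in\Sigma$, the natural map $A\to A/(\Sigma+I^2)$ therefore factors through $\alpha$. Next,
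$$\alpha(q(x))=\sum_{g<h}x_gx_h\bigl(\alpha(g)+\alpha(h)\bigr)=\sum_gx_g\bigl(\varepsilon(x)+x_g\bigr)\alpha(g),$$
which is the second formula. For unitary $x$ it gives $\alpha(x)=\alpha(x)^2$, that is, $\alpha(x)\in\mathbb F_2^n$. ∎

*Proof of Lemma 1.4.* Every norm has the stated form, by (1) and Lemma 2.2. For the converse, note that now $I=J$ and $A=\Sigma+J$, so $Y=J$. Suppose that $\alpha(a)=u+u^2$. As $\alpha(1)=0$, there is an $x$ with $\varepsilon(x)=1$ and $\alpha(x)=u$. By Lemma 2.2, $q(x)+a\in\Sigma+J^2$.

Suppose that $x\in V(KG)$ and $q(x)+a\equiv y$, where $y\in J^i$ and $i\ge2$. Then
$$q(x+y)+a\equiv q(y)+y(1+x^*).$$
Here $y(1+x^*)\in J^{i+1}$, while $q(y)\in\Sigma+J^{2i-1}$ by Lemma 2.1(iii). So replacing $x$ by $x+y$ raises $i$ by at least one. Since $J$ is nilpotent, we arrive at an $x$ in $V(KG)$ with $q(x)\equiv a$, and its norm is $1+a+a^*$. ∎

*Proof of Theorem 1.1.* Two units $x,y$ have the same norm if and only if $y^{-1}x$ is unitary. Hence the index of $V_*(KG)$ in $V(KG)$ is the number of norms. The elements $1+a+a^*$ correspond bijectively to the elements of $A/\Sigma$, and $\alpha$ maps $A/\Sigma$ onto $K^n$. The $u+u^2$ form a subgroup of index $2^n$ in $K^n$. So by Lemma 1.4 there are $2^{-n}|K|^{|G|-m(G)-1}$ norms, while $|V(KG)|=|K|^{|G|-1}$. ∎

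## 3. Weak modules

In this section and the next, $A=kG$ with $k$ algebraically closed, and $U=V_*(kG)$. Our present task is to see how $q$ acts on the simple modules. The importance of involutions for invariant quadratic forms was recognized by Gow and Willems [8]. The connection between non-quadratic modules and extensions by the trivial module goes back to Sin and Willems [11].

If $C$ is a symmetric bilinear form, then $v\mapsto C(v,v)$ is the square of a linear form. For a nonzero space $M$ with a quadratic form whose polarization is nondegenerate, we use Witt's extension theorem and the Dickson invariant
$$D(\gamma)=\operatorname{rank}(1+\gamma)\bmod2$$
(see Taylor [12]). The map $D$ is a homomorphism of $\mathrm O(M)$ onto $\mathbb F_2$, and its kernel $\mathrm{SO}(M)$ is the identity component of $\mathrm O(M)$.

An invariant bilinear form $B$ on a module $M$ satisfies $B(xu,v)=B(u,x^*v)$. When $B$ is alternating, we call $M$ *weak* if $B(tv,v)=0$ for all $v\in M$ and all involutions $t$. Equivalently, $B(av,v)=0$ for all $v\in M$ and $a\in\Sigma$.

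**Lemma 3.1.** *If $Q$ is an invariant quadratic form on a module $M$, with polarization $B$, then*
$$Q(x^*v)=\varepsilon(x)^2Q(v)+B(q(x)v,v)\qquad(x\in A,\ v\in M).$$
*If $M$ is weak, every unitary unit preserves $Q$.*

*Proof.* We have
$$Q(x^*v)=\sum_gx_g^2Q(g^{-1}v)+\sum_{g<h}x_gx_hB(h^{-1}v,g^{-1}v),$$
and this is the formula. If $M$ is weak and $x$ is unitary, it shows that $x^{-1}=x^*$ preserves $Q$. ∎

Let $\mathcal N$ be a set of representatives of the weak simple modules which are not quadratic. To each $S$ in $\mathcal N$ we attach a larger module which does have an invariant quadratic form. Choose any quadratic form $Q_0$ on the vector space $S$ with polarization $B_S$, and set
$$M_S=S\oplus kr\oplus ks,\qquad Q(v+\lambda r+\mu s)=Q_0(v)+\lambda^2+\lambda\mu .$$
The polarization $B$ of $Q$ is nondegenerate, $B(r,s)=1$, and $r^\perp=S\oplus kr$. We identify $r^\perp/kr$ with $S$.

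Each $\gamma$ in $\mathrm{Sp}(S)$ lifts to just one isometry of $r^\perp$ fixing $r$, namely the one which takes $v\in S$ to $\gamma v+\sqrt{Q_0(\gamma v)+Q_0(v)}\,r$. By Witt's theorem this extends to an isometry of $M_S$. The only isometries of $M_S$ which are trivial on $r^\perp$ are $1$ and the reflection
$$\rho\colon v\mapsto v+B(v,r)r,$$
and $D(\rho)=1$. So the stabilizer of $r$ in $\mathrm{SO}(M_S)$ maps isomorphically onto $\mathrm{Sp}(S)$, and we let $G$ act on $M_S$ through this isomorphism. Then $0<kr<r^\perp<M_S$ is a composition series with factors $k$, $S$, $k$.

The module $M_S$ is determined by $S$ up to isomorphism. Indeed, given two choices of $B_S$ and $Q_0$, a scalar map makes the two alternating forms on $S$ correspond. It lifts and extends as above to an isometry between the two spaces, and this commutes with $G$ by the uniqueness of the lifting to $\mathrm{SO}(M_S)$.

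**Lemma 3.2.** *The module $M_S$ is weak.*

*Proof.* Let $t$ be an involution. The form $B(tu,v)$ is symmetric, and $B(tv,v)$ vanishes on $r^\perp$ because $S$ is weak. So there is a scalar $\lambda$ such that $B(tv,v)=B(v,\lambda r)^2$ for all $v$. It follows that $\lambda r$ is orthogonal to the kernel of the self-adjoint map $1+t$, whence $\lambda r=v+tv$ for some $v$. For this $v$,
$$B(v,\lambda r)=B(tv,v)=Q(v+tv)=\lambda^2 .$$
Thus $\lambda^2=\lambda^4$, and $\lambda$ is $0$ or $1$.

Suppose that $\lambda=1$. Then $B(t\rho v,v)=B(tv,v)+B(v,r)^2=0$ for all $v$. The form $B((1+t\rho)u,v)$ is therefore alternating and has even rank, so $D(t\rho)=0$. This is impossible, as $D(t)=0$ and $D(\rho)=1$. ∎

By Lemmas 3.1 and 3.2, $U$ acts on $M_S$ by isometries. Taking Dickson invariants, we obtain a homomorphism of algebraic groups
$$\delta_S\colon U\to\mathbb F_2 .$$
For $y\in J$, let $d_S(y)$ be the image of $ys$ in $r^\perp/kr=S$. For $a\in A$, put $\beta_S(a)=B(as,s)$. We also fix an element $e$ of $A$ which acts as $1$ on the trivial module and as $0$ on the other simple modules. Then $1+e\in I$, while $eI$ and $Ie$ lie in $J$.

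**Lemma 3.3.** *Let $S\in\mathcal N$.*

(i) *The map $d_S\colon J\to S$ is a surjective homomorphism of left modules, and $d_S(yx)=\varepsilon(x)d_S(y)$ for $y\in J$, $x\in A$.*

(ii) *If $y\in J$ and $v\in S$, then $B_S(q(y)v,v)=B_S(v,d_S(y))^2$.*

(iii) *The linear form $\beta_S$ vanishes on $\Sigma+J^3$, and $\beta_S(b^*c)=B_S(d_S(b),d_S(c))$ for $b,c\in J$.*

(iv) *If $y\in J^2$, then $yv=\beta_S(y)B(v,r)r$ for all $v\in M_S$, and $\beta_S(q(y))=\beta_S(y)^2$.*

*Proof.* From the composition series we have $IM_S\subseteq r^\perp$, $Jr^\perp\subseteq kr$ and $Jr=0$. This gives (i), except for surjectivity.

Suppose that $d_S=0$, so $Js\subseteq kr$. Then $(1+g)es\in kr$ for all $g$ in $G$, and $B(es,r)=1$. Hence $r$ and $es$ span a nondegenerate invariant plane. Its orthogonal complement maps isomorphically onto $S$ and carries an invariant quadratic form with polarization $B_S$. This contradicts $S\in\mathcal N$. As $S$ is simple, $d_S$ is surjective.

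If $y\in J$ and $v\in r^\perp$, then $y^*v\in kr$, so $y^*v=B(y^*v,s)r=B(v,ys)r$. Now Lemma 3.1 gives (ii). Part (iii) follows from Lemma 3.2, from $J^3M_S=0$, and from $B(b^*cs,s)=B(cs,bs)$.

If $y\in J^2$, then $yr^\perp=0$ and $ys=\beta_S(y)r$. This gives the first claim of (iv). By Lemma 3.1,
$$\beta_S(q(y))=Q(y^*s)=\beta_S(y^*)^2=\beta_S(y)^2 .$$
∎

**Lemma 3.4.** *An element $a$ of $A$ lies in $\Sigma+J$ if and only if $a+a^*\in J$ and $B_S(av,v)=0$ for every weak simple module $S$ and every $v\in S$.*

*Proof.* The conditions are clearly necessary; suppose that they hold. In $A/J=\prod_S\operatorname{End}_k(S)$, the map $*$ interchanges the factors belonging to dual modules. On the factor of a self-dual $S$ it is the adjoint with respect to $B_S$, where for the trivial module we take $B_S(\lambda,\mu)=\lambda\mu$. So for each self-dual $S$, the function $B_S(av,v)$ is the square of a linear form.

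If $S$ is strong or trivial, there is a $t$ in $G$ with $t^2=1$ and $B_S(tv,v)=\ell(v)^2$ for some nonzero linear form $\ell$. Let $x$ annihilate every simple module other than $S$. Then so does the element $x^*tx$ of $\Sigma$, and $B_S(x^*txv,v)=\ell(xv)^2$. Every linear form on $S$ is $\ell\circ x$ for some such $x$.

After adding an element of $\Sigma$ to $a$, we may therefore assume that $B_S(au,v)$ is alternating for every self-dual $S$. An alternating form is the sum of a bilinear form and its transpose, so the component of $a$ in each self-dual factor has the form $b+b^*$. The same is evident on each pair of interchanged factors. Hence $a\in\Sigma+J$. ∎

**Corollary 3.5.** *The set $Y$ is an ideal containing $JI$. It is the kernel of the surjective map $(d_S)\colon J\to\bigoplus_{S\in\mathcal N}S$.*

*Proof.* Let $y\in J$. Then $q(y)+q(y)^*=yy^*\in J$, and $B_S(q(y)v,v)=0$ on every quadratic simple module, by Lemma 3.1. So Lemmas 3.4 and 3.3(ii) show that $y\in Y$ if and only if $d_S(y)=0$ for all $S\in\mathcal N$. The rest follows from Lemma 3.3(i), since the modules in $\mathcal N$ are simple and pairwise nonisomorphic. ∎

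## 4. Lifting unitary units

We now prove Theorem 1.2, by carrying the approximation of Section 2 through the powers of $J$. For $i\ge1$, put
$$P_i=\{x\in V(kG)\mid q(x)\in\Sigma+J^i\},\qquad E_i=(\Sigma+J^i)/(\Sigma+J^{i+1}),$$
and let $\pi_i\colon\Sigma+J^i\to E_i$ be the natural map. By Lemma 2.1(ii), $P_i$ is a closed subgroup of $V(kG)$, and
$$\pi_i(q(zx))=\pi_i(q(z))+\pi_i(q(x))\qquad\bigl(z\in P_i\cap(1+J),\ x\in P_i\bigr).\tag{2}$$
For large $i$ we have $P_i=U$.

Define ideals $Z_i\subseteq Y_i$, integers $n_i$ and linear maps $\lambda_i\colon A\to k^{n_i}$ by the following table.

| | $Y_i$ | $Z_i$ | $n_i$ | $\lambda_i$ |
|---|---|---|---|---|
| $i=1$ | $Y$ | $JI$ | $n$ | $\alpha$ |
| $i=2$ | $J^2$ | $JY$ | $\lvert\mathcal N\rvert$ | $(\beta_S)_{S\in\mathcal N}$ |
| $i\ge3$ | $J^i$ | $J^i$ | $0$ | $0$ |

In each case $\lambda_i$ vanishes on $\Sigma+J^{i+1}$, so we may also regard it as a map on $E_i$. The definition of $Y$ and Lemma 2.1(iii) give
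$$q(Y_i)\subseteq\Sigma+J^i,\qquad q(Z_i)\subseteq\Sigma+J^{i+1}.$$
Since $q(1+y)\equiv y+q(y)$, it follows that $1+Y_i\le P_i$. The map
$$\varphi_i\colon Y_i\to E_i,\qquad\varphi_i(y)=\pi_i(q(1+y))=\pi_i(y+q(y)),$$
is additive by Lemma 2.1(i), and it agrees with $\pi_i$ on $Z_i$. By Lemmas 2.2 and 3.3(iv),
$$\lambda_i(\varphi_i(y))=\lambda_i(y)+\lambda_i(y)^2\qquad(y\in Y_i).\tag{3}$$

**Lemma 4.1.** *We have $\lambda_i(Y_i)=k^{n_i}$, and the kernel of $\lambda_i$ on $E_i$ is $\pi_i(Z_i)$.*

*Proof.* For $i\ge3$ there is nothing to prove.

Let $i=1$. For $g\in G$, the element $e(1+g)$ lies in $J$. It is killed by each $d_S$, because $(1+g)s\in r^\perp$ and $e$ annihilates $S$. So it lies in $Y$, and its image under $\alpha$ is $\alpha(g)$. Thus $\alpha(Y)=k^n$.

Certainly $\alpha(JI)=0$. Conversely, let $y\in J$ with $\alpha(y)=0$. Then $y\in\Sigma+I^2$ by Lemma 2.2, so $eye^*\in\Sigma+J^2$. Also
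$$y+eye^*=(1+e)y+ey(1+e^*)\in IJ+JI,$$
and $IJ=(JI)^*\subseteq\Sigma+JI$. Hence $\pi_1(y)\in\pi_1(JI)$.

Let $i=2$. The left module $J/J^2$ is semisimple, so Corollary 3.5 gives a decomposition
$$J/J^2=Y/J^2\oplus\bigoplus_{S\in\mathcal N}X_S$$
in which $d_S$ maps $X_S$ isomorphically onto $S$ and kills the other summands. Consider the bilinear map
$$J/J^2\times J/J^2\to E_2,\qquad(b,c)\mapsto\pi_2(b^*c).$$
Its values span $E_2$. It is symmetric, and it is unchanged when $b,c$ are replaced by $gb,gc$. If either argument is in $Y/J^2$, the value lies in $\pi_2(JY)$.

The $X_S$ are simple, self-dual and pairwise nonisomorphic. By Schur's Lemma, the map therefore vanishes on $X_S\times X_{S'}$ when $S\ne S'$. On $X_S\times X_S$ it equals $B_S(d_S(b),d_S(c))\,z_S$ for some fixed $z_S\in E_2$. Thus $E_2$ is spanned by $\pi_2(JY)$ and the $z_S$. By Lemma 3.3(iii), $\lambda_2$ vanishes on $JY$ and takes the $z_S$ to the standard basis of $k^{n_2}$. Both claims follow. ∎

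**Lemma 4.2.** *The map $\varphi_i$ is surjective, and $\lambda_i$ maps $\ker\varphi_i$ onto $\mathbb F_2^{n_i}$ with connected kernel.*

*Proof.* Choose a linear map $\theta\colon\pi_i(Z_i)\to Z_i$ such that $\pi_i\theta$ is the identity. Then $\varphi_i\theta$ is also the identity, and $\lambda_i\theta=0$.

Let $\xi\in E_i$, and let $u$ be any solution of $u+u^2=\lambda_i(\xi)$; there is one, as $k$ is algebraically closed. Choose $y\in Y_i$ with $\lambda_i(y)=u$. By (3) and Lemma 4.1, $\xi+\varphi_i(y)\in\pi_i(Z_i)$. The element $y+\theta(\xi+\varphi_i(y))$ is then mapped to $\xi$ by $\varphi_i$ and to $u$ by $\lambda_i$. So $\varphi_i$ is surjective. Taking $\xi=0$ and using (3) again, we see that $\lambda_i(\ker\varphi_i)=\mathbb F_2^{n_i}$.

Finally, the polynomial map $y\mapsto y+\theta(\varphi_i(y))$ takes the vector space $Y_i\cap\ker\lambda_i$ into $\ker\varphi_i\cap\ker\lambda_i$, and fixes the latter set elementwise. That set is therefore connected. ∎

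Given $x\in P_i$, we can choose $y\in Y_i$ with $\varphi_i(y)=\pi_i(q(x))$, and then $(1+y)x\in P_{i+1}$ by (2). As the ideals $Y_i$ form a descending chain, this shows that
$$P_i=(1+Y_i)P_{i+1}=(1+Y_i)U.\tag{4}$$
Put $U_1=U\cap(1+J)$. The identity component of an algebraic group $X$ will be written $X^\circ$.

**Lemma 4.3.** *The homomorphism $(\alpha,(\delta_S))\colon U_1\to G/G_0\times\mathbb F_2^{\mathcal N}$ is surjective, and its kernel is $U_1^\circ$. Moreover,*
$$\dim U_1=\dim Y-\dim(\Sigma+J)+\dim\Sigma .$$

*Proof.* Let $R_i=P_i\cap(1+J)$. Then $R_1=1+Y$ is connected, and $R_i=U_1$ for large $i$. By (2) and Lemma 4.2, $\pi_i\circ q$ is a homomorphism of $R_i$ onto $E_i$ with kernel $R_{i+1}$. So $\dim R_{i+1}=\dim R_i-\dim E_i$, and summing over $i$ gives the dimension of $U_1$.

The subgroup $1+Y_i$ of $R_i$ is closed, connected and normal. It meets $R_{i+1}$ in $1+\ker\varphi_i$, which has $2^{n_i}$ components by Lemma 4.2. By (4), the natural map
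$$R_{i+1}/(1+\ker\varphi_i)\to R_i/(1+Y_i)$$
is a bijective homomorphism of algebraic groups. Hence $|R_{i+1}:R_{i+1}^\circ|\le2^{n_i}|R_i:R_i^\circ|$, and therefore
$$|U_1:U_1^\circ|\le2^{n+|\mathcal N|}.$$
In view of this bound, it only remains to prove surjectivity.

Given $u\in\mathbb F_2^n$, choose $y\in\ker\varphi_1$ with $\alpha(y)=u$. Then $1+y\in P_2$, so by (4) there is a unitary unit $x$ in $1+y+J^2$. It lies in $U_1$, and $\alpha(x)=u$.

Given $(u_S)\in\mathbb F_2^{\mathcal N}$, choose $y\in\ker\varphi_2$ with $\beta_S(y)=u_S$ for all $S$. In the same way there is a unitary unit $x$ in $1+y+J^3$. Now $\alpha(x)=0$, and by Lemma 3.3(iv) $x$ acts on $M_S$ as $\rho^{u_S}$. So $\delta_S(x)=u_S$ for all $S\in\mathcal N$. ∎

Let $H$ be the group of those elements $h$ of $A/J$ which satisfy $hh^*=1$ and preserve the invariant quadratic form of every weak quadratic simple module. From the description of $*$ on $A/J$, we have
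$$H\times\mathbb F_2^{\mathcal N}\cong\prod_SL_S .$$

**Lemma 4.4.** *The image of $U$ in $A/J$ is $H$.*

*Proof.* By Lemma 3.1 the image lies in $H$. Conversely, suppose that $x+J\in H$. Then $x\in V(kG)$ and $q(x)+q(x)^*=1+xx^*\in J$. If $S$ is weak and quadratic, Lemma 3.1 gives $B_S(q(x)v,v)=0$ for all $v\in S$. If $S\in\mathcal N$, then $B_S(q(x)v,v)=B_S(v,u_S)^2$ for some $u_S\in S$.

By Corollary 3.5 there is a $y$ in $J$ with $d_S(y)=u_S$ for all $S\in\mathcal N$. Modulo $\Sigma+J$, the element $q((1+y)x)$ is equal to $q(y)+q(x)$. This sum lies in $\Sigma+J$ by Lemmas 3.1, 3.3(ii) and 3.4. Hence $(1+y)x\in P_1$, and (4) provides a unitary unit in $x+J$. ∎

*Proof of Theorem 1.2.* Consider the homomorphism
$$\psi\colon U\to G/G_0\times H\times\mathbb F_2^{\mathcal N},\qquad x\mapsto\bigl(\alpha(x),\,x+J,\,(\delta_S(x))\bigr).$$
By Lemmas 4.3 and 4.4 it is surjective. Its kernel is $U_1^\circ$, which is connected and, being contained in $1+J$, unipotent.

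For the dimension, write $f=\dim S$. By Lemma 3.4, the dimension of $(\Sigma+J)/J$ is a sum of the following terms: $1$ for the trivial module, $f^2$ for each pair of distinct dual modules, $f(f+1)/2$ for each strong module, and $f(f-1)/2$ for each weak one. The contributions to $\dim H$ are the same, except that the trivial module gives $0$ and each $S\in\mathcal N$ gives $f$ more. With Corollary 3.5, this yields
$$\dim H=\dim\bigl((\Sigma+J)/J\bigr)-1+\dim(J/Y).$$
Adding the value of $\dim U_1$ from Lemma 4.3, we get $\dim U=\dim\Sigma-1=m(G)$.

General linear and symplectic groups are connected, so $L_S$ has two components if $S$ is weak and one otherwise. Hence $U/U^\circ$ is the direct product of $G/G_0$ and one group of order $2$ for each weak simple module.

To count these modules we use two results from Gow and Murray [7]. First, the projective cover of a nontrivial self-dual simple module $S$ has a nondegenerate invariant quadratic form if and only if $S$ is strong [7, Lemma 5]; that of the trivial module always has one. Second, the number of self-dual principal indecomposable modules without such a form is $w(G)$ [7, Corollary 2]. So there are $w(G)$ weak simple modules. (These results are stated over the algebraic closure of $\mathbb F_2$, from which the simple $kG$-modules and their forms arise by extension of scalars.) ∎

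## 5. Finite fields

It remains to deduce Theorem 1.3. We use Lang's theorem [9] in the following form. Let $X$ be a linear algebraic group defined over the finite field $K$, with Frobenius map $\sigma$, and let $R$ be a closed connected unipotent normal subgroup stable under $\sigma$. Then $X^\sigma$ maps onto $(X/R)^\sigma$, and $|R^\sigma|=|K|^{\dim R}$.

*Proof of Theorem 1.3.* Let $k$ be the algebraic closure of $K$, and let $\sigma$ raise the coefficients of the elements of $kG$ to their $|K|$th powers. Then $U^\sigma=V_*(KG)$, and $\sigma$ preserves $J$, $U_1$ and $U_1^\circ$.

For a module $M$, write $M^\sigma$ for the conjugate module obtained by raising matrix entries to their $|K|$th powers. This operation preserves the types of simple modules, and $(M_S)^\sigma\cong M_{S^\sigma}$ by the uniqueness shown in Section 3. So for $x\in U$ we have
$$\alpha(\sigma x)=\alpha(x),\qquad\delta_{S^\sigma}(\sigma x)=\delta_S(x).$$
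Thus, on the image of $\psi$, the map $\sigma$ fixes $G/G_0$, acts on $H$ as it does on $A/J$, and permutes the coordinates of $\mathbb F_2^{\mathcal N}$. If it has $\nu$ orbits on $\mathcal N$, Lang's theorem and Theorem 1.2 give
$$|V_*(KG)|=|G:G_0|\,|K|^{m(G)}\cdot2^\nu\,|H^\sigma|\,|K|^{-\dim H}.\tag{5}$$

The algebra $(A/J)^\sigma$ has one simple factor for each conjugacy class of simple $kG$-modules. The factor belonging to $S$ is the algebra of $f\times f$ matrices over $K_S$, and the class of $S$ has $|K_S:K|$ members. Accordingly $H^\sigma$ is a direct product, with one factor for each $S$ listed in the theorem.

In case (i), $*$ interchanges two of the matrix algebras, and the factor is $\mathrm{GL}_f(\kappa)$. In case (ii), $*$ preserves the matrix algebra and acts nontrivially on its centre, and the factor is $\mathrm{GU}_f(\sqrt\kappa)$. In the other cases the invariant forms on $S$, being unique up to scalars, can be taken over $K_S$. The factor is then $\mathrm{Sp}_f(\kappa)$ in cases (iii) and (iv), and $\mathrm O_f^{\eta}(\kappa)$ in case (v).

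The corresponding contributions to $|K|^{\dim H}$ are $\kappa^{f^2}$ in case (i), $\kappa^{f^2/2}$ in case (ii), $\kappa^{f(f+1)/2}$ in cases (iii) and (iv), and $\kappa^{f(f-1)/2}$ in case (v). Divide the orders of the classical groups (see [12]) by these numbers, and assign one factor of $2^\nu$ to each $S$ in case (iv). The results are the $\mu_S$, so (5) is the required formula. ∎

Our argument gives the dimension of the unipotent radical $U_1^\circ$, but not its structure. For a $2$-group, Theorem 1.1 shows that the order of $V_*(KG)$ depends only on $|K|$, $|G|$, $|G:G_0|$ and the number of involutions. It would be interesting to know how much more of $G$ can be recovered from the isomorphism type of $V_*(KG)$.
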